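\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\Val}{\mathcal{V}}
\newcommand{\Fun}{\mathcal{F}}
\newcommand{\Coins}{\mathcal{C}}
\newcommand{\Cl}{\mathcal{K}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pt}{\mathsf{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ctx}{\leq_{\mathsf{ctx}}}
\newcommand{\lift}[1]{\mathrel{\widehat{#1}}}
\newcommand{\Howe}{\mathrel{H}}

\title{Applicative Similarity Is Fully Abstract\\ for Probabilistic and Demonic Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Applicative simulation is a standard coinductive method for comparing higher-order programs. It is sound for the contextual preorder under many computational effects, but it is incomplete for nondeterministic choice and also for probabilistic choice. Its completeness for the combination of the two has remained open. We prove that in the call-by-value $\lambda$-calculus with a fair coin and demonic choice, applicative similarity coincides with the contextual preorder. The same holds when the only effect is a coin whose bias an adversary picks from an interval, provided that the interval is neither a point nor all of $[0,1]$. Both preorders are also characterized by a small language of tests. Finally, we show that completeness fails if choice is resolved angelically, and that it fails for bisimilarity.
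\end{abstract}

\section{Introduction}

The contextual preorder says that one program may replace another if no surrounding program thereby becomes less likely to terminate. Since it quantifies over all contexts, it is hard to establish directly. Applicative simulation~\cite{Abramsky} compares two functions just by applying them to the same argument. Howe's method~\cite{Howe} shows that this is sound, and the method has been extended to many effects~\cite{DSA,DGL,SimpsonV}, including combinations of probability and nondeterminism~\cite{Voorneveld}.

Completeness is much rarer. It fails for nondeterministic choice~\cite{Lassen}. For probabilistic choice under call-by-value evaluation, bisimilarity is complete for contextual equivalence, but similarity is not complete for the contextual preorder~\cite{CD}. The known repair adds parallel disjunction to the language~\cite{CDSV}. Models of randomized programs usually contain both kinds of choice, with nondeterminism standing for a scheduler or an unspecified implementation~\cite{SegalaLynch,McIverMorgan}. To our knowledge, it has been open whether any applicative relation is fully abstract, that is, sound and complete, in that setting.

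One might expect the combination to inherit the failures of its two parts. The following example suggests otherwise. Write $\oplus$ for a fair coin, $\I$ for the identity and $\Omega$ for a divergent term, and consider
\[
V_*=\lambda x.(\I\oplus\Omega)\qquad\text{and}\qquad B=(\lambda x.\I)\oplus(\lambda x.\Omega).
\]
This pair is the counterexample of~\cite{CD}. The term $B$ does not simulate $V_*$, since half of the time it returns a useless function. Yet a probabilistic context can never do better with $V_*$. Surviving $k$ calls has probability $2^{-k}$ with $V_*$ and probability $1/2$ with $B$. Now add demonic choice $\sqcap$, and pass both terms to
\[
\lambda z.\bigl(z\,\I\ \sqcap\ (\I\oplus\Omega)\bigr).
\]
The demon caps the probability of termination at $1/2$. The result is $1/2$ for $V_*$ and only $1/4$ for $B$.

We show that this phenomenon is general. Repeated calls let a context form convex functions of termination probabilities, and the demon lets it form concave ones. Up to a scalar factor, the two together approximate every monotone function. Our contributions are:
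\begin{itemize}
\item Applicative similarity is fully abstract for the call-by-value $\lambda$-calculus with probabilistic and demonic choice (Theorem~\ref{thm:main}). No parallel operator is needed.
\item An arbitrarily small adversarial influence on the bias of a coin is enough for this. The theorem covers every such coin.
\item Both preorders are characterized by tests built from application, sequencing and choice.
\item Similarity is incomplete for the angelic observation, even for contextual equivalence. Bisimilarity is incomplete even if both observations are allowed.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:calc} defines the calculus and the two preorders. Section~\ref{sec:fa} proves full abstraction, and Section~\ref{sec:neg} treats angelic choice and bisimilarity. Related work is discussed in Section~\ref{sec:rel}, and Section~\ref{sec:con} concludes.

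\section{Preliminaries}\label{sec:pre}

\paragraph{Distributions.}
Let $S$ be a countable set. A \emph{subdistribution} on $S$ is a function $\mu:S\to[0,1]$ with $\sum_s\mu(s)\leq1$. We write $\delta_s$ for the Dirac distribution at $s$, and $\one_X$ for the indicator of $X\subseteq S$. For bounded $f:S\to[0,\infty)$, put $\mu(f)=\sum_s\mu(s)f(s)$ and $\mu(X)=\mu(\one_X)$. A sequence of functions \emph{converges boundedly} if it is uniformly bounded and converges pointwise.

\paragraph{Lifting of relations.}
For $R\subseteq S\times S$, let $R(X)=\{s'\mid \exists s\in X.\ s\,R\,s'\}$. We write $\mu\sqsubseteq_R\nu$ if $\mu(X)\leq\nu(R(X))$ for all $X\subseteq S$. This is the usual lifting of a relation to subdistributions. A pair $(f,g)$ of bounded nonnegative functions \emph{respects} $R$ if $s\,R\,s'$ implies $f(s)\leq g(s')$. A function $f$ is \emph{$R$-monotone} if $(f,f)$ respects $R$.

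\paragraph{Minimax.}
We use the following theorem of Fan~\cite[Theorem~2]{Fan}. Let $X$ be a compact Hausdorff space, let $Y$ be a nonempty set, and let $\Phi:X\times Y\to\mathbb{R}$ be lower semicontinuous in its first argument. Suppose that
\begin{itemize}
\item for all $x_1,x_2\in X$ and $\lambda\in[0,1]$, some $x$ satisfies $\Phi(x,\cdot)\leq\lambda\Phi(x_1,\cdot)+(1-\lambda)\Phi(x_2,\cdot)$;
\item for all $y_1,y_2\in Y$ and $\lambda\in[0,1]$, some $y$ satisfies $\Phi(\cdot,y)\geq\lambda\Phi(\cdot,y_1)+(1-\lambda)\Phi(\cdot,y_2)$.
\end{itemize}
Then $\min_x\sup_y\Phi(x,y)=\sup_y\min_x\Phi(x,y)$.

\section{The calculus, contextual preorder and simulation}\label{sec:calc}

\subsection{The calculus}

We treat both kinds of choice as instances of one operator.

\begin{definition}
A \emph{coin} is a nonempty closed interval $c=[l,u]\subseteq[0,1]$. It is \emph{precise} if $l=u$. A finite set $\Coins$ of coins is \emph{mixed} if it contains a coin that is not precise and a coin, possibly the same one, with an endpoint in $(0,1)$.
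\end{definition}

Fix a finite set $\Coins$ of coins. Terms, values and evaluation contexts are given by the following grammar, where $c\in\Coins$:
\begin{gather*}
M::=V\mid M\,M\mid M\oplus_c M,\qquad V::=x\mid\lambda x.M,\\
K::=[\cdot]\mid K\,M\mid V\,K .
\end{gather*}
The fair coin $\oplus$ is the case $c=[\frac12,\frac12]$, and nondeterministic choice $\sqcap$ is the case $c=[0,1]$. These two coins form a mixed set. So does any single coin other than a point or $[0,1]$. We put $\I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. Let $\Val$ be the countable set of closed values, and let $\Fun$ be the set of bounded functions $\Val\to[0,\infty)$.

Every closed term that is not a value has a unique decomposition of one of the following two forms.
\begin{itemize}
\item $K[(\lambda x.P)V]$. This term steps to $K[P[V/x]]$.
\item $K[P\oplus_cQ]$. A scheduler picks $p\in c$. The term then steps to $K[P]$ with probability $p$, and to $K[Q]$ otherwise.
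\end{itemize}
The \emph{history} of a run is the sequence $h\in\{0,1\}^*$ of branches taken so far. A \emph{scheduler} is a map $\sigma:\{0,1\}^*\to[0,1]$. At a coin $[l,u]$ reached with history $h$, it picks $p=l+\sigma(h)(u-l)$. Schedulers form a compact Hausdorff space in the product topology.

For closed $M$, let $\mu^n_{M,\sigma}(V)$ be the probability of reaching $V\in\Val$ within $n$ steps, and let $\mu_{M,\sigma}=\sup_n\mu^n_{M,\sigma}$. The set of \emph{outcomes} of $M$ is $\Out(M)=\{\mu_{M,\sigma}\mid\sigma\text{ a scheduler}\}$. For $f\in\Fun$ define
\[
\E(M,f)=\inf_\sigma\mu_{M,\sigma}(f),\qquad \E_n(M,f)=\min_\sigma\mu^n_{M,\sigma}(f).
\]
Both are monotone and positively homogeneous in $f$. For $x,y\geq0$ put
\[
D_c(x,y)=\min_{p\in c}\,\bigl(px+(1-p)y\bigr).
\]
This function is continuous, monotone and positively homogeneous.

\begin{lemma}\label{lem:basic}
Let $M$ be closed and $f\in\Fun$.
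\begin{enumerate}
\item $\Out(M)$ is convex, and $\sigma\mapsto\mu_{M,\sigma}(f)$ is lower semicontinuous.
\item $\E(M,f)=\sup_n\E_n(M,f)$, and the infimum defining $\E(M,f)$ is attained.
\item $\E_n(V,f)=f(V)$ for $V\in\Val$, and $\E_0(M,f)=0$ if $M$ is not a value. Moreover,
\begin{align*}
\E_{n+1}(K[(\lambda x.P)V],f)&=\E_n(K[P[V/x]],f),\\
\E_{n+1}(K[P\oplus_cQ],f)&=D_c\bigl(\E_n(K[P],f),\E_n(K[Q],f)\bigr).
\end{align*}
These two equations also hold for $\E$.
\item For every closed evaluation context $K$,
\begin{align*}
\E(K[M],f)&=\E\bigl(M,\,V\mapsto\E(K[V],f)\bigr),\\
\E_n(K[M],f)&\leq\E_n\bigl(M,\,V\mapsto\E_n(K[V],f)\bigr).
\end{align*}
\item If $f_k\in\Fun$ converges boundedly to $f$, then $\E(M,f_k)\to\E(M,f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\pi_\sigma(h)$ be the probability that the history $h$ occurs under $\sigma$, and let $\pi=\lambda\pi_\sigma+(1-\lambda)\pi_\tau$. Suppose that $h$ leads to a coin $c$ and $\pi(h)>0$. Then $\pi(h0)/\pi(h)$ is a convex combination of the two biases picked by $\sigma$ and $\tau$, so it lies in $c$. The scheduler that picks these ratios has the outcome $\lambda\mu_{M,\sigma}+(1-\lambda)\mu_{M,\tau}$. Next, $\mu^n_{M,\sigma}(f)$ is a polynomial in finitely many coordinates of $\sigma$. Its supremum over $n$ is therefore lower semicontinuous.

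(2) Let $s=\sup_n\E_n(M,f)$. Clearly $s\leq\E(M,f)$. The sets $\{\sigma\mid\mu^n_{M,\sigma}(f)\leq s\}$ are nonempty, compact and decreasing in $n$. A scheduler in their intersection satisfies $\mu_{M,\sigma}(f)\leq s$.

(3) A scheduler can be chosen independently on the two branches of a coin. This gives the equations for $\E_n$, and those for $\E$ follow by (2).

(4) A run of $K[M]$ is a run of $M$, followed by a run of $K[V]$ if the value $V$ is reached. Thus a scheduler for $K[M]$ amounts to a scheduler for $M$ together with one scheduler for $K[V]$ for each terminating history of $M$. These parts can be optimized separately, which gives the equation. For the inequality, use the optimal schedulers for its right side. If a run terminates within $n$ steps, then so do both of its phases.

(5) Only finitely many values are reachable in $n$ steps, so $\E_n(M,f_k)\to\E_n(M,f)$ for each $n$. By (2), $\liminf_k\E(M,f_k)\geq\E(M,f)$. For the converse, take $\mu\in\Out(M)$ with $\mu(f)=\E(M,f)$. Then $\E(M,f_k)\leq\mu(f_k)$, and $\mu(f_k)\to\mu(f)$ by dominated convergence.
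\end{proof}

\subsection{Contextual preorder}

We observe the probability of termination that is guaranteed against every scheduler, namely $\Pt(M)=\E(M,1)$. Choice is thus resolved demonically.

\begin{definition}
For terms $M,N$, we write $M\ctx N$ if $\Pt(C[M])\leq\Pt(C[N])$ for every context $C$ such that $C[M]$ and $C[N]$ are closed.
\end{definition}

\subsection{Applicative simulation}

The following definition combines applicative simulation with the matching condition of Segala and Lynch~\cite{SegalaLynch}. Since $\Out(M)$ is convex, their combined transitions are already included. As usual for demonic choice, the better program is the one whose behaviours have to be matched.

\begin{definition}
Let $R\subseteq\Val\times\Val$. For closed terms, $M\lift{R}N$ means that for every $\nu\in\Out(N)$ there is $\mu\in\Out(M)$ with $\mu\sqsubseteq_R\nu$. The relation $R$ is an \emph{applicative simulation} if $V\,R\,W$ implies $VU\lift{R}WU$ for all $U\in\Val$.

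\emph{Similarity} $\precsim$ is the union of all applicative simulations. For arbitrary terms, we write $M\precsim^\circ N$ if $M\theta\lift{\precsim}N\theta$ for every substitution $\theta$ of closed values for the free variables.
\end{definition}

The lifting is monotone in $R$. Also, $\mu\sqsubseteq_R\nu\sqsubseteq_{R'}\rho$ implies that $\mu$ and $\rho$ are related by the lifting of the composite relation. Hence $\precsim$ is itself a simulation, and $\precsim$ and $\precsim^\circ$ are preorders. They agree on $\Val$, because $\delta_V\sqsubseteq_R\delta_W$ holds exactly when $V\,R\,W$.

In the definition, one outcome $\mu$ must work for all sets $X$. The next lemma shows that $\mu$ may be chosen after the test, provided that tests are real-valued.

\begin{lemma}\label{lem:swap}
$M\lift{R}N$ holds if and only if $\E(M,f)\leq\E(N,g)$ for all pairs $(f,g)$ that respect $R$.
\end{lemma}
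\begin{proof}
Suppose that $M\lift{R}N$. Take $\nu\in\Out(N)$ with $\nu(g)=\E(N,g)$, and take $\mu\in\Out(M)$ with $\mu\sqsubseteq_R\nu$. For $s\geq0$ we have $R(\{f>s\})\subseteq\{g>s\}$, so $\mu(\{f>s\})\leq\nu(\{g>s\})$. Integrating over $s$ gives $\E(M,f)\leq\mu(f)\leq\nu(g)=\E(N,g)$.

Conversely, fix $\nu\in\Out(N)$. Let $Y$ be the convex set of pairs that respect $R$, and put $\Phi(\sigma,(f,g))=\mu_{M,\sigma}(f)-\nu(g)$. Fan's theorem applies by Lemma~\ref{lem:basic}(1). For each pair in $Y$,
\[
\min_\sigma\Phi(\sigma,(f,g))=\E(M,f)-\nu(g)\leq\E(N,g)-\nu(g)\leq0 .
\]
So a single $\mu\in\Out(M)$ satisfies $\mu(f)\leq\nu(g)$ for all $(f,g)\in Y$. The pairs $(\one_X,\one_{R(X)})$ give $\mu\sqsubseteq_R\nu$.
\end{proof}

\section{Full abstraction}\label{sec:fa}

This section contains the main result. We first prove soundness, then study what tests can observe, and finally derive completeness.

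\subsection{Soundness}

Soundness holds for every set of coins. The proof is Howe's method~\cite{Howe}, in a real-valued form close to that of~\cite{Voorneveld}. We include it to keep the paper self-contained.

Define judgements $\Gamma\vdash M\Howe N$ inductively by the rules below. Here $\Gamma$ is a finite set of variables that contains the free variables of $M$, of $N$ and of the intermediate term in the rule. The symbol $\diamond$ stands for application or for some $\oplus_c$.
\begin{itemize}
\item If $x\precsim^\circ N$, then $\Gamma\vdash x\Howe N$.
\item If $\Gamma,x\vdash P\Howe P'$ and $\lambda x.P'\precsim^\circ N$, then $\Gamma\vdash\lambda x.P\Howe N$.
\item If $\Gamma\vdash M_i\Howe N_i$ for $i=1,2$ and $N_1\diamond N_2\precsim^\circ N$, then $\Gamma\vdash M_1\diamond M_2\Howe N$.
\end{itemize}
We omit $\Gamma$ when it is empty. Judgements are preserved when $\Gamma$ is enlarged, and they have the following standard properties.
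\begin{enumerate}
\item[(H1)] The relation $H$ is reflexive and is preserved by all term constructors. This follows from the reflexivity of $\precsim^\circ$.
\item[(H2)] If $M\Howe N$ and $N\precsim^\circ N'$, then $M\Howe N'$, and likewise under any suitable $\Gamma$. This follows from the transitivity of $\precsim^\circ$. In particular $H$ contains $\precsim^\circ$.
\item[(H3)] If $\Gamma,x\vdash M\Howe N$ and $V\Howe W$ with $V,W\in\Val$, then $\Gamma\vdash M[V/x]\Howe N[W/x]$. This is an induction on $M$, using that $\precsim^\circ$ is closed under substitution of closed values. In the case $M=x$ we have $V\Howe W\precsim^\circ N[W/x]$, and (H2) applies.
\end{enumerate}

\begin{lemma}\label{lem:howe}
Let $M\Howe N$ be closed terms, and let $(f,g)$ respect the restriction of $H$ to $\Val$. Then $\E_n(M,f)\leq\E(N,g)$ for all $n$.
\end{lemma}
\begin{proof}
We use induction on $n$ and, for fixed $n$, on the size of $M$. Replacing $g$ by the smaller function $W\mapsto\sup\{f(V)\mid V\in\Val,\ V\Howe W\}$, we may assume by (H2) that $g$ is $\precsim$-monotone.

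The last rule used for $M\Howe N$ has a closed intermediate term $N'\precsim^\circ N$. By Lemma~\ref{lem:swap}, $\E(N',g)\leq\E(N,g)$. It therefore suffices to prove $\E_n(M,f)\leq\E(N',g)$.

If $M$ is an abstraction, then so is $N'$, and $M\Howe N'$. Hence $f(M)\leq g(N')$. Otherwise we may assume $n\geq1$. If $M=M_1\oplus_cM_2$, the claim follows from Lemma~\ref{lem:basic}(3), the induction hypothesis for $n-1$, and the monotonicity of $D_c$.

Let $M=M_1M_2$ and $N'=N_1N_2$ with $M_i\Howe N_i$. By Lemma~\ref{lem:basic}(4),
\begin{align*}
\E_n(M,f)&\leq\E_n\bigl(M_1,\,V\mapsto\E_n(M_2,\,U\mapsto\E_n(VU,f))\bigr),\\
\E(N',g)&=\E\bigl(N_1,\,W\mapsto\E(N_2,\,U'\mapsto\E(WU',g))\bigr).
\end{align*}
Apply the induction hypothesis to $M_2$ and then to $M_1$. It remains to prove $\E_n(VU,f)\leq\E(WU',g)$ for closed values with $V\Howe W$ and $U\Howe U'$. Write $V=\lambda x.P$. There is $P'$ with $x\vdash P\Howe P'$ and $\lambda x.P'\precsim W$. Then
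\begin{align*}
\E_n(VU,f)&=\E_{n-1}(P[U/x],f)\leq\E(P'[U'/x],g)\\
&=\E((\lambda x.P')U',g)\leq\E(WU',g).
\end{align*}
The first inequality uses (H3) and the induction hypothesis. The second uses Lemma~\ref{lem:swap} and the fact that $\precsim$ is a simulation.
\end{proof}

\begin{theorem}\label{thm:sound}
If $M\precsim^\circ N$, then $M\ctx N$.
\end{theorem}
\begin{proof}
By (H1) and (H2), $C[M]\Howe C[N]$ for every closing context $C$. Apply Lemma~\ref{lem:howe} with $f=g=1$, and take the supremum over $n$.
\end{proof}

\subsection{Tests}

\begin{definition}
\emph{Tests} are generated by the grammar
\[
t::=0\mid1\mid t\cdot t\mid t\oplus_ct\mid\langle U\rangle t\qquad(c\in\Coins,\ U\in\Val).
\]
A test denotes a function $\Val\to[0,1]$. The constants and the product are interpreted pointwise, and
\[
(s\oplus_ct)(V)=D_c(s(V),t(V)),\qquad(\langle U\rangle t)(V)=\E(VU,t).
\]
We write $V\preceq W$ if $t(V)\leq t(W)$ for every test $t$.
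\end{definition}

There are countably many tests, and $\preceq$ is a preorder on $\Val$.

\begin{lemma}\label{lem:define}
For every test $t$ there is $T_t\in\Val$ such that $\Pt(T_tM)=\E(M,t)$ for all closed $M$.
\end{lemma}
\begin{proof}
Put
\begin{align*}
T_0&=\lambda z.\Omega,& T_{s\cdot t}&=\lambda z.(\lambda y.T_tz)(T_sz),& T_{\langle U\rangle t}&=\lambda z.T_t(zU),\\
T_1&=\I,& T_{s\oplus_ct}&=\lambda z.(T_sz\oplus_cT_tz).
\end{align*}
By Lemma~\ref{lem:basic}(4), it suffices to check that $\Pt(T_tV)=t(V)$ for $V\in\Val$. This follows by induction on $t$ from Lemma~\ref{lem:basic}(3) and (4). The product case uses that $\E(T_sV,\cdot)$ is positively homogeneous.
\end{proof}

The next proposition is the core of the paper. The scalar factors in it are essential. A test may be able to approximate a given function only after that function has been multiplied by a very small number. This does no harm, because $\E$ is homogeneous.

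\begin{proposition}\label{prop:dense}
Suppose that $\Coins$ is mixed. Let $\Cl$ be the least subset of $\Fun$ that contains $\lambda t$ for all tests $t$ and reals $\lambda\geq0$, and that is closed under limits of boundedly convergent sequences. Then $\Cl$ contains every $\preceq$-monotone function in $\Fun$.
\end{proposition}
\begin{proof}
\emph{Step 1: constants.} Take a coin $d=[l',u']$ with an endpoint in $(0,1)$. For $x\in[0,1]$ we have
\[
D_d(x,1)=1-u'(1-x),\qquad D_d(1,x)=1-(1-l')(1-x).
\]
So one of these two maps has the form $A(x)=1-q(1-x)$ with $q\in(0,1)$. Its iterates are $A^n(x)=1-q^n(1-x)$. Given $a\in(0,1)$, put $k_n=\lceil q^{-n}\ln(1/a)\rceil$. Then
\begin{equation}\label{eq:const}
A^n(0)^{k_n}\longrightarrow a,\qquad A^n(1)^{k_n}=1 .
\end{equation}
In particular, the values of the constant tests are dense in $[0,1]$.

\emph{Step 2: $\Cl$ is closed under products and under every $D_c$.} Consider first two generators $\lambda s$ and $\lambda't$. Their product is a generator. Choose $\kappa>\max\{\lambda,\lambda'\}$, and constant tests $a_n\to\lambda/\kappa$ and $a_n'\to\lambda'/\kappa$. The generators $\kappa\,((a_n\cdot s)\oplus_c(a'_n\cdot t))$ converge boundedly to $D_c(\lambda s,\lambda't)$.

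Now let $\ast$ be either operation. It commutes with bounded limits in each argument. For a generator $f$, the set $\{g\in\Fun\mid f\ast g\in\Cl\}$ contains the generators and is closed under bounded limits, so it contains $\Cl$. For $g\in\Cl$, the same argument then applies to $\{f\in\Fun\mid f\ast g\in\Cl\}$.

\emph{Step 3: thresholds.} We claim that $\one_{\{g\geq b\}}\in\Cl$ for all $g\in\Cl$ and $b>0$. After multiplying $g$ by the constant $1/b$, we may assume that $b=1$. Take a coin $c=[l,u]$ with $l<u$, and define $g_0=g$ and $g_{n+1}=D_c(g_n,1)$. By induction on $n\geq1$,
\[
g_n(V)=\begin{cases}1-u^n\,(1-g(V))&\text{if }g(V)<1,\\[2pt] 1+l^n\,(g(V)-1)&\text{if }g(V)\geq1 .\end{cases}
\]
Choose $r$ with $l<r<u$, and put $m_n=\lceil r^{-n}\rceil$. Then $m_nu^n\to\infty$ and $m_nl^n\to0$. The powers $g_n^{m_n}$ lie in $\Cl$, and they satisfy
\begin{align*}
0\leq g_n(V)^{m_n}&\leq\exp\bigl(-m_nu^n(1-g(V))\bigr)&&\text{if }g(V)<1,\\
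1\leq g_n(V)^{m_n}&\leq\exp\bigl(m_nl^n\sup g\bigr)&&\text{if }g(V)\geq1 .
\end{align*}
Hence they converge boundedly to $\one_{\{g\geq1\}}$.

\emph{Step 4: upward closed sets.} Call $X\subseteq\Val$ \emph{good} if $\one_X\in\Cl$. If $X$ is good, then $A^n(\one_X)^{k_n}\in\Cl$ by Step~2. So~\eqref{eq:const} gives
\begin{equation}\label{eq:two}
a+(1-a)\one_X\in\Cl\qquad\text{for all }a\in(0,1).
\end{equation}
The sets $\emptyset$ and $\Val$ are good. If $X$ and $Y$ are good, then $X\cap Y$ is good by Step~2. Their union is good by~\eqref{eq:two} and Steps~2 and~3, because
\[
X\cup Y=\bigl\{(\tfrac12+\tfrac12\one_X)(\tfrac12+\tfrac12\one_Y)\geq\tfrac12\bigr\}.
\]
By taking limits, good sets are closed under countable unions and countable intersections. A $\preceq$-upward closed set $X$ can be written as
\[
X=\bigcup_{V\in X}\ \bigcap_{t:\,t(V)>0}\{W\mid t(W)\geq t(V)\},
\]
and is therefore good by Step~3.

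\emph{Step 5: monotone functions.} Let $f$ be $\preceq$-monotone with finitely many values $0<a_0<\dots<a_m$. The sets $X_j=\{f\geq a_j\}$ are upward closed, and
\[
f=a_m\prod_{j=1}^m\Bigl(\frac{a_{j-1}}{a_j}+\Bigl(1-\frac{a_{j-1}}{a_j}\Bigr)\one_{X_j}\Bigr).
\]
Thus $f\in\Cl$ by~\eqref{eq:two} and Step~2. An arbitrary $\preceq$-monotone $f\in\Fun$ is the uniform limit of the functions $(\lfloor nf\rfloor+1)/n$, which have this form.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:tests}
Suppose that $\Coins$ is mixed, and let $M,N$ be closed. If $\E(M,t)\leq\E(N,t)$ for every test $t$, then $M\lift{\preceq}N$.
\end{lemma}
\begin{proof}
Consider the set of all $h\in\Fun$ with $\E(M,h)\leq\E(N,h)$. By homogeneity, it contains every nonnegative multiple of a test. By Lemma~\ref{lem:basic}(5), it is closed under bounded limits. So it contains every $\preceq$-monotone function, by Proposition~\ref{prop:dense}.

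Let $(f,g)$ respect $\preceq$. The function $h(W)=\sup\{f(V)\mid V\preceq W\}$ is $\preceq$-monotone and satisfies $f\leq h\leq g$. Therefore
\[
\E(M,f)\leq\E(M,h)\leq\E(N,h)\leq\E(N,g),
\]
and Lemma~\ref{lem:swap} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $\Coins$ is mixed. For all terms $M$ and $N$, the following are equivalent:
\begin{enumerate}
\item $M\precsim^\circ N$;
\item $M\ctx N$;
\item $\E(M\theta,t)\leq\E(N\theta,t)$ for every test $t$ and every closing substitution $\theta$ of values.
\end{enumerate}
In particular, contextual equivalence coincides with mutual similarity.
\end{theorem}
\begin{proof}
The implication from (1) to (2) is Theorem~\ref{thm:sound}.

Assume (2), and let $\theta$ send $x_1,\dots,x_k$ to $V_1,\dots,V_k$. For the context
\[
C=T_t\bigl((\lambda x_1\ldots\lambda x_k.[\cdot])\,V_1\cdots V_k\bigr),
\]
Lemma~\ref{lem:define} gives $\Pt(C[M])=\E(M\theta,t)$, and likewise for $N$. This proves (3).

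Assume (3). By Lemma~\ref{lem:tests}, $M\theta\lift{\preceq}N\theta$ for all $\theta$. It remains to show that $\preceq$ is an applicative simulation, since it is then contained in $\precsim$. Let $V\preceq W$ and $U\in\Val$. For every test $t$,
\[
\E(VU,t)=(\langle U\rangle t)(V)\leq(\langle U\rangle t)(W)=\E(WU,t).
\]
Hence $VU\lift{\preceq}WU$, again by Lemma~\ref{lem:tests}.
\end{proof}

\section{Angelic choice and bisimilarity}\label{sec:neg}

Theorem~\ref{thm:main} concerns the demonic observation and the asymmetric relation. We now show that both restrictions are needed.

\subsection{Angelic observation}

Let $\Pt^+(M)=\sup_\sigma\mu_{M,\sigma}(\Val)$ and $\Pt^+_n(M)=\max_\sigma\mu^n_{M,\sigma}(\Val)$. Then $\Pt^+=\sup_n\Pt^+_n$. These functions satisfy the equations of Lemma~\ref{lem:basic}(3) for $f=1$, with the maximum over $p\in c$ in place of the minimum.

The \emph{angelic contextual preorder} $\ctx^+$ is defined using $\Pt^+$. \emph{Angelic simulations} are defined using the reversed matching condition: for every $\mu\in\Out(M)$ there is $\nu\in\Out(N)$ with $\mu\sqsubseteq_R\nu$.

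We need a standard context lemma.

\begin{lemma}\label{lem:ciu}
Let $M,N$ be closed terms that are not values. If $\Pt^+(K[M])\leq\Pt^+(K[N])$ for all closed evaluation contexts $K$, then $M\ctx^+N$.
\end{lemma}
\begin{proof}
We prove $\Pt_n^+(C[M])\leq\Pt^+(C[N])$ by induction on $n$, for all closed contexts $C$ with any number of holes. The claim is clear if $C$ is an abstraction. Otherwise we may assume $n\geq1$, and the evaluation position of $C$ holds either a redex or a hole.

If it holds a redex, then $C[M]$ and $C[N]$ take corresponding steps, and the induction hypothesis applies. If it holds a hole, let $C'$ be $C$ with just that hole filled by $M$. The evaluation position of $C'$ holds a redex. By the previous case,
\[
\Pt_n^+(C[M])=\Pt_n^+(C'[M])\leq\Pt^+(C'[N]).
\]
Finally, $C'[N]=K[M]$ and $C[N]=K[N]$ for the same closed evaluation context $K$.
\end{proof}

For the rest of the section, suppose that $\Coins$ contains a precise coin $[q,q]$ with $0<q<1$, written $\oplus_q$. Put
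\begin{gather*}
V_0=\lambda x.\Omega,\qquad V_1=\lambda x.\I,\qquad V_*=\lambda x.(\I\oplus_q\Omega),\\
A=\I\,V_*,\qquad B=V_1\oplus_qV_0 .
\end{gather*}

\begin{lemma}\label{lem:jensen}
Let $Q$ be a term with no free variable other than $z$. Write $Q_i=Q[V_i/z]$ for $i\in\{0,1,*\}$. Then
\[
\Pt^+(Q_*)\leq\Pt^+(Q_1)\qquad\text{and}\qquad\Pt^+(Q_*)\leq q\,\Pt^+(Q_1)+(1-q)\,\Pt^+(Q_0).
\]
\end{lemma}
\begin{proof}
We prove both bounds for $\Pt_n^+(Q_*)$, by induction on $n$ and for all $Q$ simultaneously. They are clear if $Q$ is a value. Otherwise we may assume $n\geq1$, and $Q=K[r]$, where $r$ is either a redex or has the form $zW$ with $W$ a value.

If $r$ is a redex, the three instances take corresponding steps. The induction hypothesis gives both bounds, since $(x,y)\mapsto\max_{p\in c}(px+(1-p)y)$ is monotone and convex.

If $r=zW$, put $Q'=K[\I]$. Then $\Pt^+(Q_1)=\Pt^+(Q_1')$. The term $Q_*$ reaches $Q_*'$ in two steps with probability $q$, and otherwise it diverges. The first bound for $Q'$ therefore gives $\Pt^+_n(Q_*)\leq q\,\Pt^+(Q_1)$, which implies both bounds for $Q$.
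\end{proof}

The terms in the next counterexample are those of~\cite{CD}. We show that no angelic context separates them.

\begin{counterexample}\label{cex:angel}
Apply Lemma~\ref{lem:jensen} to $Q=K[z]$. This gives $\Pt^+(K[A])\leq\Pt^+(K[B])$ for every closed $K$, so $A\ctx^+B$ by Lemma~\ref{lem:ciu}.

However, no simulation $R$ of either kind relates $A$ to $B$. Each of these terms has a single outcome, so we would need
\[
\delta_{V_*}\sqsubseteq_Rq\,\delta_{V_1}+(1-q)\,\delta_{V_0}.
\]
This forces $V_*\,R\,V_0$. That is impossible, because $V_*\I$ terminates with probability $q$ and $V_0\I$ diverges.

Suppose that $\sqcap$ is also available. Then $\Pt^+(K[B\sqcap A])=\Pt^+(K[B])$ for all $K$, so $B\sqcap A$ and $B$ are angelically contextually equivalent. Yet $B$ does not angelically simulate $B\sqcap A$, because the outcome $\delta_{V_*}$ cannot be matched.
\end{counterexample}

If all coins are precise, then $\Pt^+=\Pt$. The counterexample thus also shows that Theorem~\ref{thm:main} needs a coin that is not precise.

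\subsection{Bisimilarity}

A \emph{bisimulation} is a symmetric simulation, of either kind. Two closed terms are bisimilar if the corresponding lifting of some bisimulation relates them in both directions.

\begin{counterexample}\label{cex:bisim}
Suppose that $\sqcap$ is available, and let $M=V_0\sqcap V_1$ and $N=M\sqcap A$.

These terms are equivalent for the demonic observation. We have $N\precsim^\circ M$, because $\Out(M)\subseteq\Out(N)$. For the converse, note that $V_0\precsim W$ for all $W\in\Val$, that $\delta_{V_0}\in\Out(M)$, and that every outcome of $N$ has mass $1$. Hence $M\precsim^\circ N$, and Theorem~\ref{thm:sound} applies.

They are also equivalent for the angelic observation. Lemma~\ref{lem:jensen} gives $\Pt^+(K[A])\leq\Pt^+(K[V_1])\leq\Pt^+(K[M])$. So $\Pt^+(K[N])=\Pt^+(K[M])$ for all $K$, and Lemma~\ref{lem:ciu} applies.

Nevertheless, they are not bisimilar. Matching the outcome $\delta_{V_*}$ of $N$ would relate $V_*$ to $V_0$ or to $V_1$. By symmetry, related values terminate with the same probability when applied to $\I$. But for these three values the probabilities are $q$, $0$ and $1$.
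\end{counterexample}

\subsection{Taxonomy}

Table~\ref{tab:sum} places these results next to the known ones. The first row of the table is not used in our proofs.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Choice & Similarity complete? & Bisimilarity complete?\\
\hline
$\sqcap$ alone & no~\cite{Lassen} & no~\cite{Lassen}\\
$\oplus$ alone & no~\cite{CD} & yes~\cite{CD}\\
$\oplus$ and angelic $\sqcap$ & no (Counterex.~\ref{cex:angel}) & no (Counterex.~\ref{cex:bisim})\\
$\oplus$ and demonic $\sqcap$ & \textbf{yes} (Theorem~\ref{thm:main}) & no (Counterex.~\ref{cex:bisim})\\
\hline
\end{tabular}
\caption{Completeness of applicative relations under call-by-value.}\label{tab:sum}
\end{table}

\section{Related work}\label{sec:rel}

Dal Lago, Sangiorgi and Alberti~\cite{DSA} adapted Howe's method to probabilistic choice. Crubill\'e and Dal Lago~\cite{CD} proved that probabilistic bisimilarity is fully abstract under call-by-value. They did so by expressing, as contexts, the tests for labelled Markov processes of van Breugel et al.~\cite{BMOW}, which go back to Larsen and Skou~\cite{LarsenSkou}. We follow the same overall plan.

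The closest result to ours is that of Crubill\'e, Dal Lago, Sangiorgi and Vignudelli~\cite{CDSV}. They obtain full abstraction for probabilistic similarity by adding parallel disjunction, which makes disjunctive tests definable. Their language has no nondeterminism. Our language is sequential, and disjunction arises only as a limit of rescaled tests, in Step~4 of Proposition~\ref{prop:dense}.

General congruence theorems for effectful applicative relations are given in~\cite{DGL,SimpsonV}. Voorneveld~\cite{Voorneveld} treats quantitative modalities, including combinations of probability and nondeterminism, so our contribution is completeness rather than soundness. Lopez and Simpson~\cite{LopezSimpson} characterize the angelic and demonic preorders for this combination at ground type. Aguirre and Birkedal~\cite{AguirreB} give a logical relation for probabilistic choice with countable nondeterminism, which is defined by quantifying over evaluation contexts. Goubault-Larrecq~\cite{Goubault} proves a domain model of probabilistic and demonic choice fully abstract, after extending the language with a parallel conditional and statistical termination testers.

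The duality between convex sets of distributions and expectations, which underlies Lemma~\ref{lem:swap}, is well known from the work of McIver and Morgan~\cite{McIverMorgan}. Mio~\cite{Mio} uses it to characterize convex bisimilarity by real-valued tests. Coins whose bias is picked adaptively from an interval were studied by Santha and Vazirani~\cite{SV}.

\section{Conclusion and future work}\label{sec:con}

Applicative similarity is incomplete for probabilistic choice and for demonic choice separately, but it is fully abstract when the two are combined. Any adversarial freedom in the bias of a coin lets contexts approximate thresholds up to scale, and thresholds generate all monotone observations.

We have not characterized the angelic contextual preorder. Counterexample~\ref{cex:angel} suggests that such a characterization should relate a value to a distribution over values. Countable demonic choice is another natural extension. There, the compactness argument behind Lemma~\ref{lem:basic} is no longer available.

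\end{document}
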